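\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\title[Detectability of knots up to mutation]{On the question of detectability\\ of knots up to mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Kh}{\operatorname{Kh}}
\newcommand{\Cab}{\operatorname{Cab}}
\newcommand{\HFK}{\widehat{\operatorname{HFK}}}
\newcommand{\sm}{\setminus}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{conj}{Conjecture}

\begin{document}

\begin{abstract}
It is expected that the standard knot invariants take a vanishing proportion of distinct values on the prime knots with at most $n$ crossings, even when mutant knots are counted only once. We prove this, with an exponential rate, for the mutation-invariant quantum invariants, for Khovanov homology modulo~$2$, and for the double branched cover. We also prove that integral Khovanov homology and knot Floer homology together detect an exponentially small proportion of prime knots.
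\end{abstract}

\maketitle

\section{Introduction}

John Conway noticed that rotating a tangle inside a knot, an operation called \emph{mutation}, can change the knot without changing its Alexander polynomial. The Jones polynomial and many later invariants are equally blind to mutation. Computations suggest, however, that mutation accounts for only a part of their failures. Table~\ref{tbl} concerns the $1\,701\,935$ prime knots with at most $16$ crossings (see \cite{GLTZ} for the first row and \cite{KLTVZ} for the others).

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|}
\hline
knots with no mutant in the table & $71.46\%$\\
knots singled out by rational Khovanov homology & $34.45\%$\\
knots singled out by the Jones polynomial & $29.09\%$\\
\hline
\end{tabular}
\smallskip
\caption{Mutants and detection}\label{tbl}
\end{center}
\end{table}

Let $\cP_n$ be the set of prime knots with at most $n$ crossings, let $P_n$ be its cardinality, and let $M_n$ be the number of mutation classes that meet it. Kelom\"aki, Lacabanne, Tubbenhauer, Vaz, and Zhang \cite[\S1.1]{KLTVZ} expect the following for most of the invariants they study.

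\begin{conj}\label{con:mut}
The number of values taken on $\cP_n$ by a standard mutation-invariant invariant, such as the Jones polynomial, is $o(M_n)$.
\end{conj}

A second problem concerns invariants that cannot be handled by appealing to mutation. Khovanov homology and knot Floer homology both detect the unknot \cite{KM,OS}, and the question of which other knots they detect is known as the botany problem \cite{HW}. The following is a case of a folklore conjecture recorded in~\cite{KLTVZ}.

\begin{conj}\label{con:hom}
The proportion of knots in $\cP_n$ that are determined by their integral Khovanov homology, or by their knot Floer homology, tends to~$0$.
\end{conj}

Our main results are the next two theorems.

\begin{thm}\label{T1}
There is $\theta<1$ such that, for all large $n$, each of the following invariants takes at most $\theta^nM_n$ values on $\cP_n${\rm:}

{\rm(a)} the collection of all mutation-invariant Reshetikhin--Turaev invariants of simple Lie algebras, which determines the Alexander, HOMFLYPT, Kauffman, and all coloured Jones polynomials{\rm;}

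{\rm(b)} Khovanov homology with coefficients in $\F_2${\rm;}

{\rm(c)} the double branched cover.
\end{thm}

\begin{thm}\label{T2}
There is $\theta<1$ such that, for all large $n$, the pair of bigraded groups $\bigl(\Kh(K;\Z),\HFK(K;\F_2)\bigr)$ takes at most $\theta^nP_n$ values on $\cP_n$.
\end{thm}

Thus, in the setting of Theorem~\ref{T1}, all but a proportion $\theta^{n/2}$ of the mutation classes share their value with at least $\theta^{-n/2}-1$ other classes meeting $\cP_n$. Theorem~\ref{T2} has the same consequence for knots.

Both theorems follow from a statement about arbitrary local moves. Let $T_0$ and $T_1$ be tangles that pair their endpoints in the same way. The \emph{move} $T_0\leftrightarrow T_1$ takes an embedding $\phi$ of the standard ball with $\phi^{-1}(K)=T_j$ and replaces $\phi(T_j)$ by $\phi(T_{1-j})$. From now on, $\approx$ denotes either isotopy or mutation equivalence, of knots and of tangles. We write $\sim$ for the equivalence relation on knots generated by $\approx$ and the move. Let $E_n$ and $N_n$ be the numbers of $\approx$-classes and of $\sim$-classes that meet $\cP_n$.

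\begin{thm}\label{T3}
If $T_0$ and $T_1$ are prime and $T_0\not\approx T_1$, then there is $\theta<1$ such that $N_n\le\theta^nE_n$ for all large $n$.
\end{thm}

Section~\ref{sec:rems} discusses earlier work. In Section~\ref{sec:idea} we explain the idea and reduce Theorem~\ref{T3} to Proposition~\ref{main}, which has three assertions. Section~\ref{sec:tangles} treats tangles. The first two assertions are proved in Sections~\ref{sec:i} and~\ref{sec:ii}. The third is proved in Section~\ref{sec:iii}, using two lemmas from Section~\ref{sec:comb}. In Section~\ref{sec:moves} we construct the moves that yield Theorems~\ref{T1} and~\ref{T2}.

We work in the PL category. Knots are unoriented and lie in the oriented $S^3$, and homeomorphisms preserve orientation unless we say otherwise. Other conventions on mirror images and orientations change our counts by bounded factors. A \emph{tangle} is a pair of disjoint arcs in the standard ball with four fixed endpoints, up to isotopy fixing the boundary. It is \emph{trivial} if it is homeomorphic to a pair of straight arcs, and \emph{prime} if it is nontrivial and has no local knots.

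\section{Remarks}\label{sec:rems}

\subsection*{Counting values}
Stoimenow \cite{St} showed that link polynomials take exponentially fewer values than there are alternating links. The closest result to ours is \cite[Theorem~1.1]{KLTVZ}, which gives exponential decay on prime alternating links for a long list of invariants, including those of Theorem~\ref{T2}. See \cite{DGS} for related data and conjectures. The proofs in \cite{St,KLTVZ} rest on the enumeration of alternating links and obtain their collisions from mutation. They therefore apply neither to general knots nor to Conjecture~\ref{con:mut}.

\subsection*{Non-mutant knots with equal invariants}
Families of such knots are known; see Kanenobu \cite{Ka}, Watson \cite{Wat}, Stoimenow and Tanaka \cite{ST}, Hedden and Watson \cite{HW}, and Wang \cite{Wang}. Our move for Khovanov homology is a local version of Kanenobu's construction. In the opposite direction, Greene \cite{Gr} proved that the double branched cover distinguishes the mutation classes of alternating knots from one another. Theorem~\ref{T1}(c) shows that among all prime knots it almost never does so.

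\subsection*{Sources of the method}
Malyutin \cite{Mal} inserts a small knotted cable into a minimal diagram, recognises it in the torus decomposition, and weighs its cost against the growth of the number of knots. This is the idea we develop. Our use of Wirtinger generators to ensure primeness extends an argument of Belousov and Malyutin \cite{BM}. Theorem~\ref{T3} is an analogue of growth tightness for groups \cite{GH}. Lemma~\ref{lem:lin} is a form of the reverse Sauer inequality \cite{BLR}, and the map in its proof resembles the subdiagram map of \cite{GPV}.

\subsection*{What is not proved}
We do not compute $\theta$, and we do not treat odd Khovanov homology. Our construction does not preserve hyperbolicity, so the statements with hyperbolic knots in place of prime knots remain open.

\section{The idea of the proof of Theorem~\ref{T3}}\label{sec:idea}

In \cite{Mal}, a recognisable insertion makes a diagram slightly larger. We use recognisable insertions to make diagrams smaller. A large diagram contains many copies of some piece with many crossings and few ends. We replace these copies by a cheaper pattern of rigid tangles, called cells, from which the piece can be restored. Each cell contains $T_0$ or $T_1$. Since we need only remember the $\sim$-class of the original knot, this bit is free, and we use it to tell the new cells from those already present.

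The difficulty is that the old cells may be invisible in a minimal diagram, so that resetting their bits may raise the crossing number. A linear algebra argument gets around this.

\subsection*{Definition. Blocks}
We regard a knot diagram $D$ as a $4$-valent graph on $S^2$. A \emph{block} is a proper nonempty set $U$ of crossings that spans a connected subgraph. Its \emph{ends} are the edges with exactly one endpoint in $U$. Let $\Omega_U$ be a regular neighbourhood of the subgraph, together with those complementary disks that miss $D$. Each circle of $\partial\Omega_U$ meets $D$ in a positive even number of points, and disjoint blocks have disjoint surfaces.

The \emph{type} of $U$ is the pair $(\Omega_U,D\cap\Omega_U)$, with its crossing information, up to homeomorphism. There are finitely many types with a given number of crossings. A block is \emph{abelian} if the Wirtinger generators of all edges incident to it are equal in the knot group.

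\begin{prop}\label{main}
{\rm(i)} There is $C>0$ such that $E_n\ge 2^n/C$ and $E_{n-t}\le Cn\,2^{-t/6}E_n$ whenever $n\ge3$ and $0\le t\le n$.

{\rm(ii)} For each $\beta\in(0,\frac1{100}]$ there is $r$ with the following property. For large $n$, all but at most $8(3/2)^n$ knots in $\cP_n$ have a diagram with at most $n$ crossings that contains more than $\beta n/r$ disjoint non-abelian blocks $U$, each with $|U|\le r$ and with at most $\beta|U|$ ends.

{\rm(iii)} There is an integer $c$, depending only on $T_0$ and $T_1$, with the following property. Fix $k\ge1$ and a type of block with $u$ crossings and $b$ ends. The prime knots having a diagram with at most $n$ crossings and with $k$ disjoint non-abelian blocks of this type lie in at most
$$24^{70bk}\,E_{n-uk+70cbk}$$
classes of $\sim$.
\end{prop}

\begin{proof}[Proposition~{\rm\ref{main}} implies Theorem~{\rm\ref{T3}}]
Choose $\beta\le\frac1{100}$ so small that $70c\beta\le\frac12$ and $24^{70\beta}\le2^{1/24}$. Take $r$ from (ii), let $\nu$ be the number of types with at most $r$ crossings, and put $k=\lfloor\beta n/(r\nu)\rfloor$. Apart from the exceptions in (ii), each knot in $\cP_n$ has a diagram as in (iii) for one of these types with $b\le\beta u$. By (iii) and (i), each such type accounts for at most
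$$2^{uk/24}E_{n-\lceil uk/2\rceil}\le Cn\,2^{-uk/24}E_n$$
classes. Hence
$$\frac{N_n}{E_n}\le 8C\Bigl(\frac34\Bigr)^n+C\nu n\,2^{-k/24}.$$
Since $k$ grows linearly with $n$, the right side decays exponentially.
\end{proof}

\section{Tangles}\label{sec:tangles}

\subsection*{Double covers and mutation}
We write $\Sigma(\cdot)$ for the double branched cover. A tangle $T$ is prime if and only if $\Sigma(T)$ is irreducible and boundary-irreducible, and a sum of two prime tangles is prime \cite[Theorems 5 and~1]{Li}. A knot is trivial if and only if its cover is $S^3$, and it is prime or trivial if and only if its cover is irreducible (see \cite{KT}).

A \emph{Conway sphere} is a sphere meeting the strings transversely in four points. A mutation applies one of the three half-turns of the standard ball to the tangle inside such a sphere. It preserves $\Sigma$ and the pairing of endpoints, and hence also primeness.

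Mutation along a compressible sphere does not change a prime knot or a prime tangle. Indeed, compression gives two twice-punctured spheres, each bounding an unknotted ball--arc pair. So the Conway sphere either bounds a trivial tangle, which is invariant under the half-turns, or lies inside an unknotted ball--arc pair, which stays unknotted because $\Sigma$ is unchanged.

We regard a prime knot or tangle as an orbifold with cone angle $\pi$ along the strings. A \emph{hyperbolic piece} is a compact connected suborbifold, bounded by incompressible Euclidean $2$-suborbifolds, whose interior is hyperbolic of finite volume. We use the characteristic splitting theorem in the following form.

\begin{thm}[{\cite{BS}; see also \cite[Chapter 3]{BMP}}]\label{BS}
A prime knot or tangle has a finite family $\mathcal H$ of disjoint hyperbolic pieces such that every family of disjoint hyperbolic pieces is isotopic to a subfamily of $\mathcal H$. Every incompressible Conway sphere can be isotoped off the members of~$\mathcal H$.
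\end{thm}

\subsection*{Definition. Cells}
For odd $p\ge3$, let $R_p$ be the horizontal sum of two vertical columns of $p$ half-twists each. Its cover is a Seifert manifold over the disk with two exceptional fibres, and $H_1(\Sigma(R_p))\cong\Z\oplus\Z/p$. In particular, $R_p$ is prime. Choose $p\ne p'$ so that neither $\Sigma(R_p)$ nor $\Sigma(R_{p'})$ is homeomorphic to $\Sigma(T_0)$ or $\Sigma(T_1)$. By Kneser--Haken finiteness there is $m\ge3$ such that none of these four manifolds contains $2m$ disjoint, pairwise non-parallel, incompressible tori.

Place the graph of the $m$-gonal antiprism on a sphere in $S^3$ and delete small open balls around its $2m$ vertices. The result is an orbifold $W$, which we call the \emph{shell}. It is the truncated double of the right-angled ideal antiprism \cite[\S6.8]{Th}, so its interior is hyperbolic.

Fix a triangular face $v_0v_1v_2$ and an Eulerian circuit of the graph. We identify the complement of the ball at $v_0$ with the standard ball, and call the other balls \emph{inner}. Insert $T_j$ at $v_1$, insert $R_{p'}$ at $v_2$, and insert $R_p$ at all remaining vertices. The gluing maps are chosen independently of $j$ and so that the strings follow the circuit. This gives a tangle $A_j$.

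A \emph{model of type $j$} is a tangle obtained from $A_j$ by replacing the inner tangles with $\approx$-equivalent ones. A \emph{cell of type $j$} in a knot is a ball which, with its strings, is homeomorphic to a model of type~$j$. Three properties follow from the definition.

-- Models are prime, since their covers are glued along tori from irreducible, boundary-irreducible manifolds.

-- The trivial knot has no cell, since $H_1(\Sigma(R_p))$ has torsion and so $\Sigma(R_p)$ does not embed in $S^3$.

-- No inner ball contains a hyperbolic piece homeomorphic to $W$, by the choice of~$m$.

\begin{lem}\label{lem:rigid}
A homeomorphism $f$ between two models restricts on the boundary to a map isotopic to the identity relative to the four endpoints, and the two models have the same type.
\end{lem}

\begin{proof}
By Theorem~\ref{BS} and the third property, we may assume that $f(W)=W$. Comparing the covers of the inner tangles, we see that $f$ fixes the vertices $v_0,v_1,v_2$. An automorphism of a $3$-connected planar graph that fixes the vertices of a face is trivial. So $f$ preserves every boundary sphere and every singular edge of $W$.

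By Mostow--Prasad rigidity, $f|_W$ induces the same outer automorphism as an isometry. On each cusp section, this isometry preserves orientation and fixes four points, so it is the identity. Hence $f$ is isotopic to the identity on each boundary sphere of $W$. In particular the tangles at $v_1$ are isotopic, and the types agree because $T_0\not\approx T_1$.
\end{proof}

Thus \emph{refilling} a cell with $A_0$ or $A_1$ is well defined, and it does not change the $\sim$-class of the knot. A \emph{system} is a family of at least two disjoint cells. If $\cA$ is a maximal system of a knot $L$ and $Z\subset\cA$, let $L[Z]$ be the knot obtained by refilling the cells of $Z$ with $A_1$ and the other cells of $\cA$ with~$A_0$.

\begin{lem}\label{lem:sys}
Let $L$ be a prime knot that has a system.

{\rm(a)} The tangle complementary to a cell of a system is prime.

{\rm(b)} Every system extends to a finite maximal system $\cA$, and all maximal systems are isotopic.

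{\rm(c)} Each $L[Z]$ is prime, and $\cA$ is a maximal system for it.

{\rm(d)} If $L'\approx L$, then there is a type-preserving bijection from $\cA$ onto a maximal system of $L'$ under which $L'[Z]\approx L[Z]$ for all $Z$.
\end{lem}

\begin{proof}
(a) If the complementary tangle were trivial, we could replace the cell by a trivial tangle and obtain a trivial knot containing another cell. If it had a local knot, then, $L$ being prime, untying the local knot would give a trivial knot containing the given cell. Both are impossible.

(b) By (a), the shells of a system are hyperbolic pieces. Given two systems, we may therefore assume that their shells belong to $\mathcal H$. Of the balls complementary to one of these shells, exactly one contains another shell, since inner balls contain none. So a cell is determined by its shell, and distinct shells give disjoint cells. The union of the two systems is thus a system, and (b) follows.

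(c) Refill one cell at a time. By (a), the new knot is a sum of two prime tangles. A cell of the new knot that misses all members of $\cA$ would also be a cell of the old one.

(d) It suffices to treat one mutation along an incompressible sphere. By Theorem~\ref{BS}, we may assume that the sphere lies in an inner ball or outside all cells. In both cases the mutation takes $\cA$ to a system with the same types, and $L'[Z]\approx L[Z]$. The same argument applied to $L'$ shows that maximal systems of $L$ and $L'$ have equal cardinality, so the new system is maximal.
\end{proof}

\section{Proof of assertion $\rm(i)$ of Proposition~\ref{main}}\label{sec:i}

By \cite{ES}, the number of $2$-bridge knots with $\ell\ge4$ crossings is at least a constant times $2^\ell$. Up to mirror image, they have distinct covers and distinct exteriors, and they are hyperbolic unless they are $(2,\ell)$ torus knots. This gives the first inequality. It also shows that the number $h_\ell$ of exteriors of hyperbolic knots with at most $\ell$ crossings is at least a constant times $2^\ell$.

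For the second inequality we use the $\gamma$-knots of \cite{Mal}, with a variable companion. For an oriented knot $J$, let $\Cab(J)$ be the tangle formed by two zero-framed parallel copies of the long knot $J$. If $J$ has at most $\ell$ crossings, then $\Cab(J)$ has a diagram with at most $6\ell$ crossings.

Let $K\in\cP_n$. By \cite[Corollary~1]{BM}, any diagram of $K$ meets some disk in two disjoint simple arcs whose complementary tangle is prime or trivial. After at most one type~I Reidemeister move in the disk, the two arcs run in the same direction. Replace them by $\Cab(J)$, with $J$ hyperbolic. The resulting knot $K_J$ has at most $n+6\ell+1$ crossings and is a satellite of $J$ with winding number~$2$. It is prime, because a sum of a nontrivial cable tangle with a prime or trivial tangle is never composite \cite[Theorem~1]{Li}, \cite[Lemmas 3 and~4]{Mal}.

For a prime knot $L$, consider the hyperbolic pieces $X$ that miss $L$ and are knot exteriors. Replacing $X$ by a solid torus whose meridian is the longitude of $X$ gives a knot $L_X$ in $S^3$. Let $\mathcal U(L)$ be the set of pairs consisting of the $\approx$-class of $L_X$ and the homeomorphism type of $X$.

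An incompressible Conway sphere can be moved off $X$, and mutation along it then commutes with the replacement. Hence $\mathcal U(L)$ depends only on the $\approx$-class of $L$. The exterior of $L$ has a triangulation of size linear in the crossing number. So by Kneser--Haken finiteness, $|\mathcal U(L)|$ is at most $C_1$ times the crossing number, for an absolute constant $C_1$.

The pair formed by the class of $K$ and the exterior of $J$ belongs to $\mathcal U(K_J)$. Therefore
$$E_n\,h_\ell\le C_1(n+6\ell+1)\,E_{n+6\ell+1}.$$
For $t\ge25$, apply this with $n-t$ in place of $n$ and with $\ell=\lfloor(t-1)/6\rfloor$. For smaller $t$, use $E_{n-t}\le E_n$. \qed

\section{Proof of assertion $\rm(ii)$ of Proposition~\ref{main}}\label{sec:ii}

By \cite{LT}, there is $C_0$ such that any planar graph with at most $n$ vertices can be cut into components with at most $r$ vertices by deleting at most $C_0n/\sqrt r$ vertices. Choose $r$ with $4C_0/\sqrt r\le\beta^2$, and let $n\ge r/\beta$.

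Take a minimal diagram of $K\in\cP_n$, and regard each deleted crossing as a part by itself. We obtain a partition of the crossings into connected parts of size at most $r$, with at most $\beta^2n$ edges between different parts. The parts $U$ with more than $\beta|U|$ ends contain at most $2\beta n$ crossings in total.

Suppose that $K$ fails the conclusion of (ii). Then at most $3\beta n$ crossings lie outside the abelian parts. (This also holds if there is only one part, since $r\le\beta n$.) Contract each abelian part to a vertex and erase its internal edges. What remains is a connected plane graph with at most $6\beta n+\beta^2n\le7\beta n$ edges. Record the orientations of its edges, which vertices are contracted parts, and the crossing information at the other vertices.

These data determine the group of $K$. Indeed, we may add to the Wirtinger presentation the equalities that hold at the abelian parts. They imply the Wirtinger relations inside those parts and allow us to eliminate the generators of the erased edges.

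There are at most $12^e$ connected plane graphs with $e$ edges \cite{Tu}. So the number of possible data is at most
$$\sum_{e\le7\beta n}12^e\,2^e\,3^{e+1}\le4\cdot72^{7\beta n}\le4(3/2)^n.$$
A prime knot is determined by its group up to mirror image \cite{Wh,GL}, and (ii) follows. \qed

\section{Two combinatorial lemmas}\label{sec:comb}

Let $\cS$ be a system in a prime knot $L$, and extend it to a maximal system. We call $L[\cS]$ the \emph{normal form} of the pair $(L,\cS)$. Its cells of type~$1$ are exactly those of $\cS$. We have no bound on the crossing number of a normal form, but we can bound the number of normal forms.

\begin{lem}\label{lem:lin}
Let $\mathcal F$ be a finite set of $\approx$-classes. Consider the pairs $(L,\cS)$ for which all $2^{|\cS|}$ knots obtained by refilling the cells of $\cS$ belong to classes in $\mathcal F$. The normal forms of these pairs lie in at most $|\mathcal F|$ classes of~$\approx$.
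\end{lem}

\begin{proof}
Consider the rational vector space whose basis consists of the $\approx$-classes of prime knots that have a system. For such a knot $L$, let $Z(L)$ be the set of cells of type~$1$ in a maximal system. By Lemma~\ref{lem:sys}, the number $|Z(L)|$ depends only on the class of $L$, and we call it the degree. By the same lemma, the formula
$$\Phi(L)=\sum_{Z\subset Z(L)}L[Z]$$
defines a linear operator.

For a pair $(L,\cS)$ as in the statement, put $X=Z(L)\sm\cS$. The vector
$$\xi=\sum_{Y\subset\cS}(-1)^{|\cS\sm Y|}L[X\cup Y]$$
lies in the span of $\mathcal F$. By inclusion--exclusion,
$$\Phi(\xi)=\sum_{X'\subset X}L[X'\cup\cS]=L[\cS]+\text{terms of higher degree}.$$
Take one pair for each class of normal forms. The corresponding vectors $\Phi(\xi)$ have distinct lowest terms, so they are linearly independent. Hence the vectors $\xi$ are linearly independent, and there are at most $|\mathcal F|$ of them.
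\end{proof}

\begin{lem}\label{lem:graph}
Let $\Omega$ be a compact connected planar surface with $b$ marked boundary points, a positive even number on each boundary circle. Then $\Omega$ contains a graph $G$ with at most $70b$ vertices, and $b$ disjoint arcs {\rm(}\emph{legs}{\rm)} that join the marked points to distinct vertices and otherwise miss $G$, such that{\rm:}

{\rm(G1)} every vertex has valence $4$ when legs are counted{\rm;}

{\rm(G2)} $G$ is $2$-connected and $3$-edge-connected, and every edge cut with at most four edges consists of the edges at one vertex{\rm;}

{\rm(G3)} the boundary circles lie in distinct faces of $G$, no two of which share a vertex.
\end{lem}

\begin{proof}
Let the boundary circles carry $b_1,\dots,b_h$ points. We construct the dual graph. Tile $[0,5b+2]\times[0,6]$ by unit squares. For $i=2,\dots,h$, remove an open rectangle of width $3b_i+2$ between the heights $2$ and $4$. There is room to keep all boundary circles at distance at least $2$ from each other.

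On the $i$-th circle choose vertices, called pegs, including the four corners. Along the bottom side, the gaps between consecutive pegs begin with $2,1,2,1,\dots,1,2$, where $1$ occurs $b_i$ times. All other gaps are $2$. Cap the circle with a disk and join its centre to the pegs. We obtain a simple graph $G^*$ on the sphere. Its faces are quadrilaterals, except for $b_i$ triangles at the $i$-th centre. There are at most $50b+28\le70b$ faces.

Every cycle of length at most $4$ in $G^*$ bounds a face. If it avoids the centres, it is a unit square. It cannot contain two centres, since these have no common neighbour. If it contains one centre, the rest of it is a grid path of length at most $2$ between pegs of one circle, and such a path is a single gap.

Let $G$ be dual to $G^*$. Remove a small disk around each centre, and join the trivalent vertices around it to its boundary. The resulting marked surface is homeomorphic to $\Omega$, and (G1) is clear. All faces of $G^*$ are bounded by cycles, so $G$ is $2$-connected. Minimal edge cuts of $G$ correspond to cycles of $G^*$, which gives the rest of (G2). No face of $G^*$ contains two centres, which gives (G3).
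\end{proof}

We call the faces of $G$ that contain no boundary circle \emph{empty}. By (G3), every edge borders an empty face, and at every vertex there are three consecutive edges of $G$ with two empty faces between them.

\section{Proof of assertion $\rm(iii)$ of Proposition~\ref{main}}\label{sec:iii}

\subsection*{Definition. Decorations}
Represent the given type of block by a diagram $D_\Omega$ on a surface $\Omega\subset S^2$, and take $G$ from Lemma~\ref{lem:graph}. Let $F$ be a regular neighbourhood of $G$, made of vertex disks and bands, and let $F^+$ be its union with the empty faces. The set $\Omega\sm F$ consists of disks and a collar of $\partial\Omega$. So after an isotopy we may assume that $D_\Omega$ coincides with the legs outside $F$. Put
$$H=F\times[-1,1]\ \subset\ H^+=F^+\times[-1,1]\ \subset\ S^2\times[-1,1]\ \subset\ S^3 .$$
The diagram $D_\Omega$ defines a family of arcs $t\subset H$. Each vertex disk defines a \emph{vertex ball} $B_v$. We identify $B_v$ with the standard ball so that the edges and legs arrive at the four endpoints.

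Choose homeomorphisms $g_1,g_2,g_3$ of the standard ball, preserving the set of endpoints, such that the tangles $g_iA_0$ realise all three pairings. Let $c$ bound the numbers of crossings in some diagrams of the six tangles $g_iA_j$. Let $\mathcal G$ be the set of twelve maps $\rho g_i$, where $\rho$ is the identity or a half-turn.

An embedding of $H^+$ is \emph{flat} if it extends to a homeomorphism of $S^3$. A \emph{decoration} of a knot $N$ consists of $k$ disjoint flat embeddings of $H^+$ such that, in each copy, $N$ coincides with $G$ outside the vertex balls and meets each $B_v$ in $g_vA$, for some model $A$ and a specified $g_v\in\mathcal G$. Thus the vertex balls are cells. Their number $s$ depends only on $k$ and the type of block, and $s\le70bk$. The \emph{reading} of a decoration is obtained from $N$ by replacing the contents of each copy of $H$ with~$t$.

\subsection*{The encoding}
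Let $K$ be a prime knot with a diagram as in (iii). The $k$ blocks give $k$ disjoint flat copies of $H^+$, each meeting $K$ in a copy of $t$. Replace each copy of $t$ by $G$ with its legs. We obtain a connected $4$-valent graph with $s$ vertices. Fix an Eulerian circuit of it, and choose $g_v\in\{g_1,g_2,g_3\}$ so that $g_vA_0$ pairs the edges at $v$ as the circuit does.

For $y\in\{0,1\}^s$, insert $g_vA_{y_v}$ in each $B_v$. This gives a decorated knot $K(y)$ with reading $K$ and with at most
$$n'=n-uk+70cbk$$
crossings.

\begin{claim}\label{cl:prime}
Each knot $K(y)$ is prime.
\end{claim}

\begin{proof}
The spheres $\partial B_v$ are incompressible from the inside, since models are prime. A compressing disk lying outside all vertex balls would, by parity, split the four strands at some $v$ into two pairs. At most one of these strands is a leg, so $v$ would be a cut vertex of $G$, contrary to (G2). Hence these spheres are incompressible.

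The knot $K(y)$ has a cell, so it is nontrivial. Suppose it is composite, and choose a decomposing sphere $S$ that meets the spheres $\partial B_v$ in the fewest circles. If there are any, an innermost one bounds a disk on $S$ with at most one puncture. By incompressibility and parity, it bounds such a disk on $\partial B_v$ as well. Surgery on $S$ along an innermost subdisk of the latter gives a decomposing sphere with fewer circles. So there are no circles. Since models have no local knots, $S$ lies outside the vertex balls.

By (G2), $S$ does not separate the vertices of a copy of $G$. So if $S$ meets an edge of $G$, it meets this edge twice and cuts off a subarc of it. The subarc lies on a cycle of $G$, which is unknotted by flatness. Hence the subarc is unknotted and $S$ is not decomposing.

Thus $S$ misses all copies of $G$, and we can push it off the copies of $H$. Then $S$ meets the prime knot $K$ in two points, so it bounds a ball meeting $K$ in an unknotted arc. The Wirtinger generators of a block are represented by loops in its copy of $H$, based at a point of $F\times\{1\}$. If that copy lay in the ball, the generators would all be equal, because the complement of the arc in the ball has cyclic fundamental group. Our blocks are non-abelian, so the ball contains no copy of $H$. It therefore meets $K(y)$ in the same unknotted arc, a contradiction.
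\end{proof}

\begin{claim}\label{cl:miss}
In a decorated prime knot, consider disjoint incompressible Conway spheres that lie outside the vertex balls and are not parallel to any $\partial B_v$. They can be isotoped off the copies of $H^+$.
\end{claim}

\begin{proof}
By incompressibility, we can remove all circles in which the spheres meet the empty faces. It then suffices to show that each sphere $S$ misses the edges of each copy of $G$. Suppose not. Every point where $S$ meets an edge is an endpoint of an arc of $S$ in each adjacent empty face. No such arc has both ends on one edge. Otherwise an outermost one would show that a string is parallel to $S$, and $S$ would be compressible.

Assume first that $S$ does not separate the vertices of $G$. Then it meets each edge an even number of times. By the above, it meets two edges $e,e'$ of an empty face twice each, and two arcs of $S$ cut out a band in this face between $e$ and $e'$. So $S$ bounds a cable tangle. Its strings are knotted, since $S$ is incompressible. By (G2), some cycle of $G$ contains $e$ but not $e'$. This cycle has a nontrivial summand, contrary to flatness.

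Assume now that $S$ separates the vertices. By (G2), it meets each edge at one vertex $v$ once and meets no other edge of $G$. Take three consecutive edges at $v$ with two empty faces between them. The sphere $S$ cuts a corner off each of these faces. The two corners form a disk that runs from $\partial B_v$ to $S$ and contains three strands.

Remove a neighbourhood of this disk from the region between $\partial B_v$ and $S$. What is left is a ball whose boundary meets the knot twice. The complementary ball contains the cell $B_v$, so its arc is knotted. Since the knot is prime, the arc in our ball is unknotted. Thus $S$ is parallel to $\partial B_v$, a contradiction.
\end{proof}

Let $K^\sharp$ be the normal form of $K(y)$ with respect to the system of vertex balls. By Lemma~\ref{lem:sys}(a) and Claim~\ref{cl:miss}, the other cells of a maximal system may be taken disjoint from the copies of $H^+$. They are then also cells of $K$. So $K^\sharp$ has a decoration with all $s$ vertex cells of type~$1$, whose reading is obtained from $K$ by refilling cells and is therefore $\sim$-equivalent to $K$. The degree of $K^\sharp$ is~$s$.

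\begin{claim}\label{cl:mut}
Every knot $N\approx K^\sharp$ has a decoration whose vertex cells have type~$1$ and whose reading is $\sim$-equivalent to $K$.
\end{claim}

\begin{proof}
We need only treat the case where $\approx$ is mutation equivalence, and show that the property survives a mutation along an incompressible sphere $S$. By Theorem~\ref{BS}, we may assume that $S$ misses the shells of the vertex cells. If $S$ lies in an inner ball of a vertex cell, the mutation replaces one model by another of the same type. If $S$ is parallel to some $\partial B_v$, it replaces $g_v$ by another element of $\mathcal G$. In both cases the reading is unchanged.

Otherwise, by Claim~\ref{cl:miss}, we may assume that $S$ misses the copies of $H^+$. The mutation then carries them to flat copies and changes the reading by a mutation.
\end{proof}

Fix a knot $N$ in a class of normal forms, and fix a maximal system in it. This system has exactly $s$ cells of type~$1$. By Lemma~\ref{lem:sys}(b), we may assume that they are the vertex cells of each decoration provided by Claim~\ref{cl:mut}. Choose a root vertex in $G$. The \emph{record} of such a decoration lists, for each of the $s$ cells, the element $g_v\in\mathcal G$ and whether the cell is a root. There are at most $24^s$ records.

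\begin{claim}\label{cl:record}
Two such decorations of $N$ with the same record have isotopic readings.
\end{claim}

\begin{proof}
Each decoration identifies each of the $s$ cells with the standard ball. Since the elements $g_v$ agree, Lemma~\ref{lem:rigid} shows that the two identifications are isotopic on the boundary sphere. So after an isotopy preserving $N$ we may assume that they coincide there.

Starting from a root and following the edges of the connected graph $G$, we find that the two decorations have the same copies of $G$, with the same labelling of vertices and edges. By uniqueness of regular neighbourhoods, we may then assume that corresponding embeddings of $H$ differ only inside the vertex balls and by an integer number $w_e$ of full twists along each edge $e$.

Let $z$ and $z'$ be the boundaries of the two faces of $G$ adjacent to $e$. By $3$-edge-connectivity, $e$ is their only common edge. The curves $z\times\{\frac12\}$ and $z'\times\{-\frac12\}$ have linking number $0$ under any flat embedding, while the twists change this number by $\pm w_e$. Hence $w_e=0$.

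So the embeddings of $H$ agree outside the interiors of the vertex balls. By the Alexander trick, they are isotopic relative to $\partial H$, and the readings are isotopic.
\end{proof}

Now choose one knot $K$ as in (iii) from each $\sim$-class that contains such knots. By Claim~\ref{cl:prime}, all knots $K(y)$ lie in $\cP_{n'}$. By Lemma~\ref{lem:lin}, the normal forms $K^\sharp$ lie in at most $E_{n'}$ classes of $\approx$. By Claims \ref{cl:mut} and~\ref{cl:record}, each of these classes arises from at most $24^s$ of the chosen knots. This proves assertion~(iii), and with it Theorem~\ref{T3}. \qed

\section{Three moves: proof of Theorems \ref{T1} and \ref{T2}}\label{sec:moves}

An invariant that is preserved by $\approx$ and by a move takes at most $N_n$ values on $\cP_n$. The invariants of Theorem~\ref{T1} are preserved by mutation; see \cite{MT} for the coloured Jones polynomials and \cite{Bl,We} for (b). So, by Theorem~\ref{T3}, it suffices in each case to find two non-mutant prime tangles with the same pairing whose exchange preserves the invariant. For Theorem~\ref{T2} we take $\approx$ to be isotopy.

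\subsection*{Quantum invariants}
Let $J$ be a non-invertible prime knot \cite{Tr}, and let $J^r$ be its reverse. Let $J_0$ and $J_1$ be the $(2,1)$-cables of $J\#J$ and $J\#J^r$. Put $T_j=\Cab(J_j)$. These tangles are prime \cite[Lemma~3]{Mal}.

A zero-framed long knot coloured by an irreducible representation acts by a scalar. For simple Lie algebras, this scalar does not depend on the orientation of the knot (see \cite{Ku}), and it is multiplicative under connected sum. Decomposing tensor products into irreducibles, we see that these scalars for a companion determine the invariants of its cables and of its cable tangle. Hence $T_0$ and $T_1$ have the same Reshetikhin--Turaev operators.

The cover $\Sigma(T_j)$ is the exterior of $J_j\#J_j^r$ (cf.\ the proof of \cite[Lemma~4]{Mal}), and the cable knots $J_j$ are prime. If $T_0$ and $T_1$ were mutants, then by \cite{GL} and unique factorisation, $J_0$ and $J_1$ would agree up to reversal and reflection. The same would hold for their companions \cite[Lemma~5]{Mal}. This is impossible, since the two oriented summands of $J\#J$ are equal and those of $J\#J^r$ are not. This proves Theorem~\ref{T1}(a).

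\subsection*{The double branched cover}
Let $X$ be the exterior of the hyperbolic knot $5_2$. Its isometry group is $\Z/2\times\Z/2$ and contains two strong inversions $\tau_0$ and $\tau_1$ (see \cite{Sa}). By Mostow--Prasad rigidity, they are not conjugate by any homeomorphism. After conjugating $\tau_1$ by a map isotopic to the identity, we may assume that they agree on $\partial X$.

The quotients $X/\tau_j$ are prime tangles $T_j$ with the same boundary and the same cover $X$. Exchanging them preserves the cover of any link. It therefore preserves the number of components, so the pairings agree.

Since $X$ is atoroidal, every incompressible Conway sphere in $T_0$ is parallel to the boundary. So all mutants of $T_0$ are homeomorphic to $T_0$. A homeomorphism from $T_0$ to $T_1$ would lift to a conjugacy between $\tau_0$ and $\tau_1$. Hence the two tangles are not mutants, which proves Theorem~\ref{T1}(c).

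\subsection*{Khovanov homology and knot Floer homology}
The next lemma is an integral version of a theorem of Wang \cite{Wang}. We write $[i]\{j\}$ for the shift that raises the homological degree by $i$ and the quantum degree by~$j$.

\begin{lem}\label{lem:band}
Let $K_0\sqcup O$ be the split union of a knot and a trivial knot. Let $K_b$ be the band sum along a band $b$ that joins the two components. Then
$$\Kh(K_b;\Z)\cong\Kh(K_0;\Z)\oplus V_b$$
for a bigraded group $V_b$, unique up to isomorphism. Adding a negative half-twist to $b$ replaces $V_b$ by $V_b[-1]\{-2\}$.
\end{lem}

\begin{proof}
Uniqueness follows from cancellation for finitely generated abelian groups. Take a diagram $D$ of $K_0\sqcup O$ in which $b$ is short and flat, and let $D_b$ be the band sum. The half-twisted band sum has a diagram $D'$ with one more crossing. This crossing is negative, and its $0$- and $1$-resolutions are $D_b$ and $D$. Since the linking number of $K_0$ and $O$ is zero, the numbers of positive and negative crossings of $D$ do not depend on the orientation of $O$. So the Khovanov complex $\cC(D')$ is the total complex of the saddle map
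$$\sigma\colon\cC(D_b)[-1]\{-2\}\longrightarrow\cC(D)\{-1\}.$$

Let $\sigma'$ be the reverse saddle. Let $x_1$ and $x_2$ be the dot maps at the feet of $b$ on $K_0$ and on $O$. The local relations of \cite{BN} give $\sigma\sigma'=x_1+x_2$ and $x_1\sigma=x_2\sigma$.

Reidemeister moves give a homotopy equivalence $\cC(D)\simeq\cC_0\otimes\Z[X]/(X^2)$, where $\cC_0$ is a complex of $K_0$. Sliding a dot past a crossing changes only its sign, up to homotopy. So under this equivalence, $x_1$ acts on the first factor and $x_2$ acts as $\pm X$.

Let $\iota$ be the inclusion of $\cC_0\otimes1$, and let $\varepsilon$ take the coefficient of $X$. Then
$$\bigl(\varepsilon,\ \varepsilon(x_1-x_2)\bigr)\colon\cC(D)\longrightarrow\cC_0\{-1\}\oplus\cC_0\{1\}$$
is a homotopy equivalence, and it turns $\sigma$ into $(\varepsilon\sigma,0)$. Moreover,
$$\varepsilon\sigma\sigma'\iota=\varepsilon(x_1+x_2)\iota\simeq\pm1.$$
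Thus $\varepsilon\sigma$ induces a degree-preserving split surjection $\Kh(K_b)\to\Kh(K_0)$. Let $V_b$ be its kernel. The complex $\cC(D')$ is equivalent to the direct sum of $\cC_0$ and the shifted cone of $\varepsilon\sigma$, and this cone has homology $V_b[-1]\{-2\}$.
\end{proof}

Take a trivial tangle $\alpha\cup\alpha'$ and two disjoint disks $d_1,d_2$ that miss it. Let $x$, $y_1$, $y_2$ be meridians of $\alpha'$, $\partial d_1$, $\partial d_2$. Join $\alpha$ to each $\partial d_i$ by a short straight band $b_i$.

Now push fingers of the bands along disjoint arcs and clasp them around $\alpha'$. The band $b_1$ gets one finger, which passes through $d_2$. The band $b_2$ gets three fingers, of which the first and third pass through $d_1$. We arrange that the cores of the bands read
$$y_2xy_2^{-1}\qquad\text{and}\qquad y_1xy_1^{-1}\cdot x\cdot y_1xy_1^{-1},$$
and that $b_i$ misses the interior of $d_i$. Let $T_{p,q}$ be the tangle obtained by adding $p$ and $q$ negative half-twists to $b_1$ and $b_2$ and performing both band sums.

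\begin{lem}\label{lem:Kan}
All tangles $T_{p,q}$ are prime. There are even integers $p,p'$ such that $T_{p,-p}$ and $T_{p',-p'}$ are not mutants.
\end{lem}

\begin{proof}
The string $\alpha'$ is unknotted. If we delete it, the fingers retract, so the other string is unknotted too. Hence there are no local knots.

Consider Fox colourings in which $\alpha$ and $\alpha'$ have colour $0$ and $\partial d_i$ has colour $y_i$. Such a colouring extends over the bands, with both sides of each band coloured alike, when
$$y_1=4y_2,\qquad y_2=8y_1 .$$
Modulo $31$ these equations have a nonzero solution. So $T_{p,q}$ has a nonconstant colouring that is constant on its endpoints. A trivial tangle has no such colouring, so $T_{p,q}$ is prime.

Close the tangles in such a way that $\alpha\cup\alpha'$ becomes a trivial knot. The closure of $T_{p,q}$ is a band sum of the trivial three-component link. By the Montesinos trick \cite{Mo}, its cover is obtained from $(S^1\times S^2)\#(S^1\times S^2)$ by integral surgery on the lifts of the two cores. Their homology classes are given by the two equations above, and each half-twist changes one framing by $\pm1$. So the first homology of the cover is presented by
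$$\begin{pmatrix}0&M^{T}\\ M&\Lambda\end{pmatrix},\qquad
M=\begin{pmatrix}1&-4\\-8&1\end{pmatrix},\qquad
\Lambda=\Lambda_0+\begin{pmatrix}\pm p&0\\0&\pm q\end{pmatrix}.$$
Modulo $31$, the matrix $M$ has rank $1$, and $vM=0$ for $v=(8,1)$. The nullity of the presentation matrix is therefore $2$ if $v\Lambda v^T=0$, and $1$ otherwise. For $q=-p$ we have
$$v\Lambda v^T=v\Lambda_0v^T+(\pm64\pm1)p .$$
Neither $63$ nor $65$ is divisible by $31$, so both nullities occur for even $p$. The corresponding closures have different covers, so the tangles are not mutants.
\end{proof}

Now place $T_{p,q}$ in an arbitrary knot, and call the result $K_{p,q}$. Let $K_0$ be the knot with $\alpha\cup\alpha'$ in its place. If we omit $b_1$, the set $b_2\cup d_2$ is an embedded disk along which the second band sum can be undone. We are left with the split link $K_0\sqcup O$, whatever the value of $q$. The same holds with the two bands exchanged.

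Applying Lemma~\ref{lem:band} to each band in turn, we obtain
$$\Kh(K_{p,q};\Z)\cong\Kh(K_0;\Z)\oplus V[-p-q]\{-2p-2q\},$$
with $V$ independent of $p$ and $q$. Wang \cite{Wang} proved that adding full twists to the band in a band sum of a split two-component link does not change the bigraded group $\HFK(\,\cdot\,;\F_2)$. Hence the move $T_{p,-p}\leftrightarrow T_{p',-p'}$ of Lemma~\ref{lem:Kan} preserves both $\Kh(\,\cdot\,;\Z)$ and $\HFK(\,\cdot\,;\F_2)$. By universal coefficients, it also preserves $\Kh(\,\cdot\,;\F_2)$. This proves Theorem~\ref{T1}(b) and Theorem~\ref{T2}. \qed

\begin{thebibliography}{KLTVZ}

\bibitem[BN]{BN} D.~Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. 9 (2005).
\bibitem[BM]{BM} Yu.~Belousov, A.~Malyutin, \emph{Hyperbolic knots are not generic}, arXiv:1908.06187.
\bibitem[Bl]{Bl} J.~Bloom, \emph{Odd Khovanov homology is mutation invariant}, Math. Res. Lett. 17 (2010).
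\bibitem[BMP]{BMP} M.~Boileau, S.~Maillot, J.~Porti, \emph{Three-dimensional orbifolds and their geometric structures}, Panoramas et Synth\`eses 15, 2003.
\bibitem[BLR]{BLR} B.~Bollob\'as, I.~Leader, A.~J.~Radcliffe, \emph{Reverse Kleitman inequalities}, Proc. London Math. Soc. 58 (1989).
\bibitem[BS]{BS} F.~Bonahon, L.~Siebenmann, \emph{The characteristic toric splitting of irreducible compact 3-orbifolds}, Math. Ann. 278 (1987).
\bibitem[DGS]{DGS} P.~D{\l}otko, D.~Gurnari, R.~Sazdanovic, \emph{Data-driven perspectives on knot invariants}, arXiv:2503.15103.
\bibitem[ES]{ES} C.~Ernst, D.~W.~Sumners, \emph{The growth of the number of prime knots}, Math. Proc. Cambridge Philos. Soc. 102 (1987).
\bibitem[GLTZ]{GLTZ} S.~Garoufalidis, S.~Y.~Li, D.~Tubbenhauer, V.~L.~Zhang, \emph{Table of mutant knots with at most 16 crossings}, arXiv:2611.40636.
\bibitem[GL]{GL} C.~McA.~Gordon, J.~Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. 2 (1989).
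\bibitem[GPV]{GPV} M.~Goussarov, M.~Polyak, O.~Viro, \emph{Finite-type invariants of classical and virtual knots}, Topology 39 (2000).
\bibitem[Gr]{Gr} J.~Greene, \emph{Lattices, graphs, and Conway mutation}, Invent. Math. 192 (2013).
\bibitem[GH]{GH} R.~Grigorchuk, P.~de la Harpe, \emph{On problems related to growth, entropy, and spectrum in group theory}, J. Dynam. Control Systems 3 (1997).
\bibitem[HW]{HW} M.~Hedden, L.~Watson, \emph{On the geography and botany of knot Floer homology}, Selecta Math. 24 (2018).
\bibitem[Ka]{Ka} T.~Kanenobu, \emph{Infinitely many knots with the same polynomial invariant}, Proc. Amer. Math. Soc. 97 (1986).
\bibitem[KLTVZ]{KLTVZ} T.~Kelom\"aki, A.~Lacabanne, D.~Tubbenhauer, P.~Vaz, V.~L.~Zhang, \emph{On detection probabilities of link invariants}, arXiv:2509.05574.
\bibitem[KT]{KT} P.~K.~Kim, J.~Tollefson, \emph{Splitting the PL involutions of nonprime 3-manifolds}, Michigan Math. J. 27 (1980).
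\bibitem[KM]{KM} P.~Kronheimer, T.~Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. IH\'ES 113 (2011).
\bibitem[Ku]{Ku} G.~Kuperberg, \emph{Detecting knot invertibility}, J. Knot Theory Ramifications 5 (1996).
\bibitem[Li]{Li} W.~B.~R.~Lickorish, \emph{Prime knots and tangles}, Trans. Amer. Math. Soc. 267 (1981).
\bibitem[LT]{LT} R.~Lipton, R.~Tarjan, \emph{Applications of a planar separator theorem}, SIAM J. Comput. 9 (1980).
\bibitem[Mal]{Mal} A.~Malyutin, \emph{On the question of genericity of hyperbolic knots}, arXiv:1612.03368v1.
\bibitem[Mo]{Mo} J.~M.~Montesinos, \emph{Surgery on links and double branched covers of $S^3$}, Ann. of Math. Studies 84 (1975).
\bibitem[MT]{MT} H.~Morton, P.~Traczyk, \emph{The Jones polynomial of satellite links around mutants}, Contemp. Math. 78 (1988).
\bibitem[OS]{OS} P.~Ozsv\'ath, Z.~Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. 8 (2004).
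\bibitem[Sa]{Sa} M.~Sakuma, \emph{On strongly invertible knots}, in: Algebraic and topological theories, Kinokuniya, 1986.
\bibitem[St]{St} A.~Stoimenow, \emph{On the number of links and link polynomials}, Q. J. Math. 55 (2004).
\bibitem[ST]{ST} A.~Stoimenow, T.~Tanaka, \emph{Mutation and the colored Jones polynomial}, J. G\"okova Geom. Topol. 3 (2009).
\bibitem[Th]{Th} W.~Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.
\bibitem[Tr]{Tr} H.~Trotter, \emph{Non-invertible knots exist}, Topology 2 (1963).
\bibitem[Tu]{Tu} W.~Tutte, \emph{A census of planar maps}, Canad. J. Math. 15 (1963).
\bibitem[Wan]{Wang} J.~Wang, \emph{The cosmetic crossing conjecture for split links}, Geom. Topol. 26 (2022).
\bibitem[Wat]{Wat} L.~Watson, \emph{Knots with identical Khovanov homology}, Algebr. Geom. Topol. 7 (2007).
\bibitem[We]{We} S.~Wehrli, \emph{Mutation invariance of Khovanov homology over $\F_2$}, Quantum Topol. 1 (2010).
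\bibitem[Wh]{Wh} W.~Whitten, \emph{Knot complements and groups}, Topology 26 (1987).

\end{thebibliography}

\end{document}
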